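\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Coarsening rates at positive volume fraction]{Bounds on coarsening rates for Ostwald ripening at positive volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the many-particle (monopole) model of Ostwald ripening in three dimensions, with the full Coulomb interaction and with coalescence of particles which come close together. For independent random initial volumes we prove that the mean particle volume at time $t$ is at least a constant times $t/\log t$. When the volume fraction is below an absolute constant it is also at most a constant times $t\log t$. The bounds are point-wise in time, are uniform in the number and the positions of the particles, and hold until only a few particles remain. They establish the Lifschitz-Slyozov exponent $1/3$ without passing to a mean field limit. Previously only time averaged upper bounds were known for this system, and two-sided bounds were known for its mean field approximation.
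\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the long time evolution of many spherical particles which exchange mass by diffusion, a process known as Ostwald ripening. The particles have fixed centers $X_1,\dots,X_N\in\R^3$. Particle $i$ has radius $R_i(t)$, and we call $v_i=R_i^3$ its volume. The volumes evolve according to the monopole equations \cite{vg,no},
\begin{gather}
\frac{dv_i}{dt}=R_iu_i-1,\qquad u_i=\bar u-\sum_{j\ne i}\frac{1}{|X_i-X_j|}\frac{dv_j}{dt}, \label{mono}\\
\sum_i\frac{dv_i}{dt}=0. \label{cons}
\end{gather}
Here $u_i$ is the concentration of diffusing matter which the rest of the system produces at $X_i$, and $\bar u=\bar u(t)$ is determined by (\ref{cons}). A particle whose volume reaches zero is said to evaporate, and is removed. Sums run over the set $S(t)$ of surviving particles. The system is the restriction of the Mullins-Sekerka gradient flow to unions of disjoint balls with fixed centers \cite{no,dnp}. If one discards the Coulomb sum in (\ref{mono}), what remains are the characteristics of the Lifschitz-Slyozov-Wagner (LSW) mean field equation \cite{ls,w}.

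Let $N(t)$ be the number of survivors and $V=\sum v_i$ the conserved total volume. The mean volume and the surface energy are
\begin{equation}\label{LaE}
\La(t)=\frac{V}{N(t)},\qquad E(t)=\frac1V\sum_i v_i(t)^{2/3}.
\end{equation}
Both $\La$ and $E^{-3}$ measure the typical volume, and $\La\le E^{-3}$ by H\"older's inequality. The equations are unchanged when lengths are multiplied by $\gamma$ and times by $\gamma^3$. This suggests that $\La(t)$ grows linearly, which is the celebrated $t^{1/3}$ law for the typical radius. The law cannot hold for all initial data, since any configuration of equal balls is stationary. A lower bound on $\La(t)$ must therefore use some property of the data, and must show that this property keeps the system away from stationary states at every later scale.

For the LSW equation this has been achieved. Niethammer and Pego \cite{np} showed that the asymptotics depend on the distribution of the largest particles. Point-wise upper and lower bounds on the rate of coarsening were obtained by Niethammer and Vel\'azquez \cite{nv} and, for a wide class of data, by Conlon \cite{c}. Conlon and Dabkowski \cite{cd} later proved convergence to self-similar form for subcritical data. However the mean field equation, and its extension which includes screening, are derived from particle models in a limit of vanishing volume fraction and on bounded time intervals \cite{n,no}. These derivations say nothing about large times at a fixed volume fraction, where correlations and encounters between particles accumulate.

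For spatially extended systems the known general results are one-sided. Kohn and Otto \cite{ko} proved a time averaged upper bound for the Cahn-Hilliard equation. Their method was adapted to mean field models by Dai and Pego \cite{dp}, and to (\ref{mono}), (\ref{cons}) in the absence of collisions by Dai, Niethammer and Pego \cite{dnp}. Helmers, Niethammer and Vel\'azquez \cite{hnv} studied a one dimensional nearest neighbor model as a step towards the problem at positive volume fraction, and proved an upper bound for it. Eichenberg \cite{e} constructed special solutions of such models which coarsen at the expected rate. We are not aware of any earlier lower bound for (\ref{mono}), (\ref{cons}) which is uniform in the size of the system.

In this paper we obtain both bounds. In a large system some particles will collide, and (\ref{mono}) then loses its meaning. We therefore complete the model by letting close particles coalesce, as Lifschitz and Slyozov proposed \cite{ls} (see also \cite{hnv2}). Let $i'$ be the nearest surviving neighbor of $i$, with ties broken by the index, and put
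\[
d_i=|X_i-X_{i'}|,\qquad b_i=(d_i/64)^3 .
\]
We say that $i$ is {\it in contact} if $v_i>b_i$. Such a particle coalesces with $i'$ at the ring of a clock with rate
\begin{equation}\label{rate}
r_i=\frac{\la}{b_i}\min\left\{\left(\frac{v_i}{b_i}-1\right)_+,\ 1\right\},
\end{equation}
where $\la\ge1$ is a parameter which may be arbitrarily large. The larger of the two particles then absorbs the volume of the smaller, and keeps its center. To keep (\ref{mono}) solvable while a particle waits for its clock, we replace $R_i$ in (\ref{mono}) by the truncated radius $g_i$, where
\begin{equation}\label{trunc}
g_i^3=v_i\ \ \text{if } v_i\le 2b_i,\qquad g_i^3=2b_i\left[2-e^{1-v_i/(2b_i)}\right]\ \ \text{if } v_i>2b_i .
\end{equation}
Thus $g_i\le R_i$ and $g_i\le d_i/40$. A single remaining particle is stationary. This defines a Markov process for all time. It has the same dilation invariance as (\ref{mono}), (\ref{cons}), and it coincides with that deterministic system whenever no particle is in contact. We have not tried to optimize the number $64$.

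Our assumptions on the initial state are the following:
\begin{equation}\label{hyp}
\begin{gathered}
|X_i-X_j|\ge h\ge1\ \text{ for } i\ne j,\\
v_1(0),\dots,v_N(0)\ \text{are independent, with densities of total variation}\le1 .
\end{gathered}
\end{equation}
The densities are regarded here as functions on $\R$ which vanish on $(-\infty,0)$. The two bounds by $1$ in (\ref{hyp}) only fix the unit of length. Apart from their separation the centers are arbitrary.

\begin{theorem}\label{main}
There are absolute constants $C,\ve_0>0$ with the following property. Assume (\ref{hyp}), and let $\la\ge1$ and $8\le m\le N$. Then outside an event of probability at most $5e^{-m}$, the following hold for every $t\ge0$ such that $N(t)\ge m$.\\
(a) The mean volume satisfies
\begin{equation}\label{lower}
\La(t)\ \ge\ \frac{t}{C\log(2+\la t)} .
\end{equation}
(b) If $a\le\ve_0h^3$ is such that the particles with $v_i(0)>a$ have total initial volume at most $V/10$, then
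\begin{equation}\label{upper}
\La(t)\ \le\ E(t)^{-3}\ \le\ C\left[a+t\log(2+\la t)\right].
\end{equation}
\end{theorem}

The lower bound holds at any volume fraction, and Example \ref{example} in \S4 shows that its logarithm cannot be removed from a statement with an absolute constant. The hypothesis of (b) says that the volume fraction is below a fixed threshold, which does not depend on $N$ or $t$. In particular we may take the centers to fill a cube in the lattice $h\mathbf{Z}^3$, and let $N\to\infty$ with $h$ fixed.

\begin{corollary}\label{cor}
Assume (\ref{hyp}), with identically distributed initial volumes of finite mean, and fix $\la$. There are constants $h_0,C'$, depending only on the distribution and on $\la$, such that for $h\ge h_0$ the following holds with probability tending to $1$ as $N\to\infty$, uniformly in the choice of centers:
\[
\frac{t}{C'\log t}\le\La(t)\le E(t)^{-3}\le C't\log t\qquad\text{for all } \ 2\le t\le \frac{N}{(\log N)^3}.
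\]
\end{corollary}

The lower bound rests on the fact that the flow expands phase space volume, at a rate of order $1/\La$ per surviving particle. Hence the set of states from which few particles disappear during a time much longer than $\La\log\La$ has very small Lebesgue measure. This is useful only if the joint law of the survivors has a density which is not too large, say a power of $t$ for each {\it survivor}. That is the main difficulty. The survivors form a tiny fraction of the original particles, and their volumes depend in an unstable way on all the initial volumes.

We resolve it by extending an observation of \cite{c}. For the LSW equation the backward characteristic map is increasing, contracting and convex, and this was used in \cite{c} to propagate a one-sided bound on the distribution of volumes. In \S2 we show that the many-particle system has the same three properties in a suitable form. The backward flow is order preserving, it is a contraction in $\ell^1$, and its Jacobian is an increasing function of every volume. In \S3 we fix the times at which particles disappear, together with the absorbed volumes, and deduce a one-sided bound on the joint density of the survivors which does not involve $N$. The lower bound follows in \S4. In \S5 we feed it into a dissipation argument of Kohn-Otto type, and control the mass moved by coalescence, to obtain the point-wise upper bound.

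Some of the tools are borrowed. Time reversal with reinsertion of vanished particles was used in \cite{e}. The link between order preservation and $\ell^1$ contraction is due to Crandall and Tartar \cite{ct}. The propagation of monotone densities by piecewise convex maps goes back to Lasota and Yorke \cite{ly}, and conditioning on the past of an orbit is the usual way of studying densities along unstable directions \cite{ps}.

Our results do not cover the unconstrained Mullins-Sekerka flow, in which particles deform and drift, nor the limit $\la=\infty$. We also leave open whether the logarithms are absent for a fixed regular distribution of initial volumes, as they are for the LSW equation \cite{c}. Throughout, $C$ denotes absolute constants which may change from line to line.

\section{The Capacitance Matrix}

In this section we fix a set $S$ of $n\ge2$ survivors, so that the $d_i$ and $b_i$ are constants. Let $\cO=(0,\infty)^S$ and $\cO_0=[0,\infty)^S\setminus\{0\}$. Inequalities between vectors are coordinate-wise, $|v|$ is the $\ell^1$ norm of a vector $v\in\R^S$, and $\one=(1,\dots,1)$. We write (\ref{mono}), (\ref{cons}), with the radii (\ref{trunc}), as $dv/dt=q(v)$, and put
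\[
J(v)=\sum_{i\in S}\frac{\pa q_i}{\pa v_i}(v),\qquad v\in\cO .
\]
The structure on which everything depends is the following.

\begin{proposition}\label{structure}
(a) The field $q$ extends to $\cO_0$ as a $C^1$ function of the radii $R_i$. One has $\sum q_i=0$ and $q_i\ge-1$, and $q_i=-1$ when $v_i=0$.\\
(b) For $j\ne i$ the function $q_i$ is non-increasing in $v_j$.\\
(c) The function $J$ is non-negative, and is non-increasing in each $v_j$.
\end{proposition}

To prove this we first regard the radii $g_i$ as free parameters, and call them {\it admissible} if $0<g_i\le d_i/10$ for all $i$. Put $\mu_i=1/g_i$, and define the matrix $G$ by
\[
G_{ii}=\mu_i,\qquad G_{ij}=1/|X_i-X_j|,\quad i\ne j .
\]
For $p\in\R^S$ let $U_p$ be the Newtonian potential of charges $p_i$ spread uniformly on the spheres $\Sigma_i=\{|x-X_i|=g_i\}$. These spheres bound disjoint balls, whence by Newton's theorem
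\begin{equation}\label{newton}
p\cdot Gp=\frac1{4\pi}\int_{\R^3}|\nabla U_p|^2dx .
\end{equation}
In particular $G$ is positive definite. For $\xi\in\R^S$ let $A\xi$ be the unique vector $p$ such that $\sum p_i=0$ and $Gp+c\one=\xi$ for some $c\in\R$. The {\it capacitance matrix} $A$ is symmetric, satisfies $A\one=0$, and
\begin{equation}\label{var}
\xi\cdot A\xi=\max\Big\{2p\cdot\xi-p\cdot Gp\ :\ \sum p_i=0\Big\}.
\end{equation}
The monopole equations with radii $g_i$ are $-Gq+\bar u\one=\mu$, $\sum q_i=0$. Therefore
\[
q=-A\mu .
\]
We put $w_i=1+q_i$, so that $\sum w_i=n$. Our first lemma is a maximum principle.

\begin{lem}\label{maxp}
Let the radii be admissible. If $\sum p_i\le0$ and $Gp+c\one=\xi\ge0$, then $p_i\le2g_i\xi_i$ for all $i$.
\end{lem}

\begin{proof}
Let $U(x)=c+\sum_j p_j/|x-X_j|$, and let $\Omega$ be the connected open set where $|x-X_j|>2g_j$ for all $j$. The function $U$ is harmonic in $\Omega$ and tends to $c$ at infinity, and its means over large spheres are at most $c$. Hence $U_0=\inf_\Omega U$ is attained. By the minimum principle it is attained at a point $x_0$ with $|x_0-X_i|=2g_i$ for some $i$.

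The sphere $|x-X_i|=8g_i$ lies in $\overline\Omega$, since $8g_i+2g_j\le|X_i-X_j|$. The function
\[
F(x)=U(x)-U_0-\frac{p_i}{|x-X_i|}+\frac{p_i}{8g_i}
\]
is harmonic inside this sphere and non-negative on it, and $F(X_i)=\xi_i-U_0-7p_i/(8g_i)$. Harnack's inequality gives $F(x_0)\ge\frac{12}{25}F(X_i)\ge\frac37F(X_i)$. Thus
\[
0=U(x_0)-U_0=F(x_0)+\frac{3p_i}{8g_i}\ge\frac37(\xi_i-U_0),
\]
so that $U_0\ge0$. The result follows, because the mean of $U$ over the sphere $|x-X_j|=2g_j$ equals $\xi_j-p_j/(2g_j)$.
\end{proof}

\begin{lem}\label{cap}
For admissible radii and $i\ne j$ one has
\begin{equation}\label{signs}
A_{ij}\le0,\qquad A_{ii}=\sum_{k\ne i}|A_{ik}|,\qquad w_i\ge0,\qquad A_{ii}\ge\frac{g_ig_j}{g_i+g_j}.
\end{equation}
For all indices $i,j,k$ one has
\begin{equation}\label{deriv}
\frac{\pa A_{ik}}{\pa\mu_j}=-A_{ij}A_{jk},\qquad \frac{\pa w_i}{\pa\mu_j}=-A_{ij}w_j .
\end{equation}
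If in addition $g_i\le d_i/40$, then for $j\ne i$,
\begin{equation}\label{harnack}
A_{ii}\le\tfrac43g_i,\qquad |A_{ij}|w_i\le\left(\tfrac43g_i-A_{ii}\right)w_j .
\end{equation}
\end{lem}

\begin{proof}
Let $e_j$ be the coordinate vectors. Lemma \ref{maxp} with $\xi=e_j$ gives $A_{ij}\le0$, and $A\one=0$ then gives the formula for $A_{ii}$. Next apply Lemma \ref{maxp} to $p=A\mu-e_i$ and $\xi=\mu-Ge_i$. Here $\xi\ge0$ and $\xi_i=0$, so $(A\mu)_i\le1$, which is $w_i\ge0$. The last inequality of (\ref{signs}) follows from (\ref{var}) with $\xi=e_i$ and $p=(e_i-e_j)/(\mu_i+\mu_j)$.

Differentiating $Gp+c\one=\xi$ at fixed $\xi$, we find that $\pa p/\pa\mu_j=-p_jAe_j$. This is the first identity of (\ref{deriv}). The second follows from it and $w=\one-A\mu$.

To prove (\ref{harnack}) we replace $\mu_i$ by $\mu_i-s$ for $0\le s\le3\mu_i/4$. The radii remain admissible. On integrating (\ref{deriv}) we see that $A_{ii}$, $A_{ij}$ and $w_i$ are all multiplied by $1/(1-sA_{ii})$, and that $w_j$ becomes
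\[
w_j-\frac{s|A_{ij}|w_i}{1-sA_{ii}} .
\]
Since $A_{ii}$ remains finite we must have $sA_{ii}<1$, and the last expression is non-negative by (\ref{signs}). Setting $s=3\mu_i/4$ gives (\ref{harnack}).
\end{proof}

From now on the radii are those of (\ref{trunc}), so all of Lemma \ref{cap} applies.

\begin{proof}[Proof of Proposition \ref{structure}]
The unknowns $(w,\bar u)$ solve the linear system
\[
w_i=g_i\Big[\bar u+\sum_{j\ne i}\frac{1-w_j}{|X_i-X_j|}\Big],\qquad \sum_iw_i=n .
\]
This system remains non-singular when some, but not all, of the $g_i$ vanish. Indeed a solution of the homogeneous system has $w_i=0$ where $g_i=0$. On the remaining indices it satisfies $Gw=\bar u\one$ and $\sum w_i=0$, whence $w=0$ and $\bar u=0$. Since $g_i$ is a $C^1$ function of $R_i\ge0$, and $w_i\ge0$, this proves (a).

Let $\chi_j=d(g_j^3)/dv_j=\min\{1,e^{1-v_j/(2b_j)}\}$, so that $d\mu_j/dv_j=-\chi_j\mu_j^4/3$. By (\ref{deriv}),
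\begin{equation}\label{J}
\frac{\pa q_i}{\pa v_j}=\frac13\chi_j\mu_j^4A_{ij}w_j,\qquad J=\frac13\sum_i\chi_i\mu_i^4A_{ii}w_i .
\end{equation}
In view of (\ref{signs}) this gives (b), and $J\ge0$.

Let $T_j$ be the derivative of $3J$ with respect to $\mu_j$ when all the $\chi_i$ are held fixed. By (\ref{deriv}),
\begin{equation}\label{Tj}
T_j=\chi_j\mu_j^3A_{jj}w_j(4-2\mu_jA_{jj})+\sum_{i\ne j}\chi_i\mu_i^4|A_{ij}|\big(A_{ii}w_j-|A_{ij}|w_i\big).
\end{equation}
The first term is at least $\frac43\chi_j\mu_j^3A_{jj}w_j$ by (\ref{harnack}). For $i\ne j$ put $x=g_i/g_j$. Using (\ref{harnack}) and then $A_{ii}\ge g_i/(1+x)$, we have
\[
\mu_i^4\big(A_{ii}w_j-|A_{ij}|w_i\big)\ge\mu_i^4\left(2A_{ii}-\tfrac43g_i\right)w_j\ge-\frac{4x-2}{3x^3(1+x)}\,\mu_j^3w_j\ge-\mu_j^3w_j .
\]
The last step is clear for $x\le1/2$. For $x>1/2$ it follows from $4x-2\le2x^2$ and $3x(1+x)\ge9/4$. Summing over $i$ in (\ref{Tj}) we obtain $T_j\ge(\frac43\chi_j-1)\mu_j^3A_{jj}w_j$. Hence for $v_j\ne2b_j$,
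\[
3\frac{\pa J}{\pa v_j}\le\mu_j^4A_{jj}w_j\left[\frac13\chi_j\mu_j^3\Big(1-\frac43\chi_j\Big)+\frac{d\chi_j}{dv_j}\right].
\]
If $v_j<2b_j$ the bracket is negative because $\chi_j\equiv1$. If $v_j>2b_j$ it is negative because $d\chi_j/dv_j=-\chi_j/(2b_j)$ and $\mu_j^3\le1/(2b_j)$. Since $J$ is continuous, (c) follows.
\end{proof}

We end the section with an estimate for use in \S5. Define the dissipation by
\begin{equation}\label{D}
D=-q\cdot\mu=\mu\cdot A\mu=q\cdot Gq .
\end{equation}

\begin{lem}\label{diss}
One has $\sum_iR_i|q_i|\le2\sqrt{VD}$.
\end{lem}

\begin{proof}
By (\ref{signs}) we have $q_i=\sum_j|A_{ij}|(\mu_j-\mu_i)$ and $2D=\sum_{i,j}|A_{ij}|(\mu_j-\mu_i)^2$. The Schwarz inequality and $A_{ii}\le\frac43R_i$ give $\sum q_i^2/R_i\le\frac83D$. A second use of the Schwarz inequality gives the result.
\end{proof}

\section{The Backward Evolution}

We shall now estimate the joint density of the surviving volumes. Let $M=64^6$. Since $b_i\ge64^{-3}$, the rate $r_i$ of (\ref{rate}) is a non-decreasing function of $v_i$, is bounded by $64^3\la$, and has Lipschitz constant at most $M\la$. We write $r=\sum r_i$, and put $J=r=0$ when only one particle is left.

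\begin{proposition}\label{density}
Assume the centers satisfy (\ref{hyp}). Let the initial volumes be distributed according to a finite measure with density $f_0$ on $(0,\infty)^N$ such that, for some $\kappa>0$,
\begin{equation}\label{onesided}
f_0(v+\zeta)\ge e^{-\kappa|\zeta|}f_0(v)\quad\text{for all }\zeta\ge0 .
\end{equation}
Then on the event $S(t)=S$ the volumes at time $t$ have a density $f_t(S,\cdot)$ on $(0,\infty)^S$, which satisfies (\ref{onesided}) with $\kappa$ replaced by $\kappa+M\la t$. Consequently
\begin{equation}\label{supbound}
f_t(S,v)\le(\kappa+M\la t)^{|S|}\int f_t(S,v')\,dv' .
\end{equation}
\end{proposition}

The point of (\ref{supbound}) is that the exponent is $|S|$ and not $N$. In the first two lemmas the set $S$ is fixed, with $|S|\ge2$.

\begin{lem}\label{back}
For $v\in\cO_0$ the problem $dz/ds=-q(z)$, $z(0)=v$, has a unique solution $z(s)=B_sv$, $s\ge0$, in $\cO_0$. It lies in $\cO$ for $s>0$, and $|B_sv|=|v|$. The maps $B_s$ preserve order and are contractions in $\ell^1$.
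\end{lem}

\begin{proof}
The field $-q$ is continuous on $\cO_0$, conserves $\sum z_i$, and has $i$th component $1$ on the face $z_i=0$. Hence Peano's theorem gives a global solution, and every solution lies in $\cO$ for $s>0$.

Let $z,\tilde z$ be two solutions. At a given time put $I=\{i:z_i>\tilde z_i\}$, and let $y$ be the coordinate-wise maximum of $z$ and $\tilde z$. By Proposition \ref{structure},
\[
\sum_{i\in I}q_i(z)\ge\sum_{i\in I}q_i(y)=-\sum_{i\notin I}q_i(y)\ge-\sum_{i\notin I}q_i(\tilde z)=\sum_{i\in I}q_i(\tilde z).
\]
Therefore $\sum_i(z_i-\tilde z_i)_+$ is non-increasing in $s$. This gives uniqueness and the remaining claims.
\end{proof}

\begin{lem}\label{jac}
(a) The map $v\mapsto B_sv$ is injective and $C^1$ on $\cO$, with Jacobian $\exp[-\int_0^sJ(B_\sigma v)\,d\sigma]$.\\
(b) Let $j\in S$, and write $v=(v',0)$ for a vector with $v_j=0$ and all other coordinates positive. The map $(v',s)\mapsto B_s(v',0)$, $s>0$, is injective and $C^1$, and the absolute value of its Jacobian is given by the same formula.\\
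(c) The set of points of $\cO$ whose forward solution leaves $\cO$ with two or more coordinates vanishing simultaneously has measure zero.
\end{lem}

\begin{proof}
Injectivity in (a) and (b) follows from uniqueness of the forward solution up to the time it leaves $\cO$. The rest of (a) is Liouville's formula.

For (b) write $z(s)=B_s(v',0)=(z',z_j)$, and use $\rho=z_j^{1/3}$ as independent variable near $s=0$. Then
\[
\frac{ds}{d\rho}=-\frac{3\rho^2}{q_j},\qquad \frac{dz_i}{d\rho}=\frac{3\rho^2q_i}{q_j},\quad i\ne j .
\]
By Proposition \ref{structure}(a) the right hand sides are $C^1$ in $(\rho,z')$ up to $\rho=0$. Hence the values $(s^\ve,z^\ve)$ of $(s,z')$ at $\rho=\ve$ are $C^1$ functions of $v'$, and they converge to $(0,v')$ locally in $C^1$ as $\ve\to0$. Now $B_s(v',0)=B_{s-s^\ve}(z^\ve,\ve^3)$. By Liouville's formula this map has Jacobian of absolute value
\[
\left|\det\frac{\pa z^\ve}{\pa v'}\right|\,|q_j(z^\ve,\ve^3)|\,\exp\left[-\int_{s^\ve}^sJ(B_\sigma v)\,d\sigma\right].
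\]
Letting $\ve\to0$ and using $q_j(v',0)=-1$, we obtain (b).

The set in (c) consists of points $B_sz$ where $z\in\cO_0$ has at least two zero coordinates. The map $(z,s)\mapsto B_sz$ is Lipschitz by Lemma \ref{back} and the boundedness of $q$. Hence the set has dimension at most $|S|-1$.
\end{proof}

We next parametrize the paths of the process by their final state, rather than their initial state. A {\it history} $\om$ on $[0,t]$, starting from a set $S_0$, consists of the following data:
\begin{itemize}
\item[(i)] a list of $k\ge0$ events, each of the form ``$j$ evaporates'' or ``$i$ absorbs $j$'', which remove $k$ particles one at a time from $S_0$ and leave a non-empty set $S_k$;
\item[(ii)] times $0<t_1<\dots<t_k<t$ for these events;
\item[(iii)] for each absorption, the volume $y>0$ of the absorbed particle;
\item[(iv)] the final volumes, a point of $(0,\infty)^{S_k}$.
\end{itemize}
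Let $d\om$ be counting measure on (i) times Lebesgue measure on (ii)--(iv).

From $\om$ we reconstruct a path $v^\om(s)$, $0\le s\le t$, by going backwards from time $t$. Between events we use the flow of Lemma \ref{back}. At an evaporation we reinsert $j$ with volume $0$. At an absorption we reinsert $j$ with volume $y$ and subtract $y$ from $v_i$. We call $\om$ {\it consistent} if in every such case the reduced volume of $i$ exceeds $y$, and abandon the construction otherwise. For consistent $\om$ put
\begin{equation}\label{K}
K(\om)=\exp\left[-\int_0^t(J+r)\,ds\right]\prod_{\text{absorptions}}r_{ij},
\end{equation}
where all quantities are evaluated along $v^\om$. The factor $r_{ij}=r_i1_{\{i'=j\}}+r_j1_{\{j'=i\}}$ is the coalescence rate of the pair just before the event. For inconsistent $\om$ put $K(\om)=0$.

\begin{lem}\label{history}
Let $\mathbf{E}_{S_0,v}$ denote expectation for the process started at $(S_0,v)$. For every non-negative measurable function $H$ of the path on $[0,t]$,
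\[
\int_{(0,\infty)^{S_0}}\mathbf{E}_{S_0,v}[H]\,dv=\int H(v^\om)K(\om)\,d\om .
\]
\end{lem}

\begin{proof}
We use induction on $|S_0|$, the case $|S_0|=1$ being trivial, and split the left hand side according to the first event. By Lemma \ref{jac}(c) we may ignore simultaneous evaporations. Along a given solution, the probability that no clock rings before time $s$ is $\exp[-\int_0^sr]$. Hence by Lemma \ref{jac}(a) the paths with no event contribute the term $k=0$ on the right.

Suppose the first event is the evaporation of $j$ at time $t_1$, and let $v'$ be the state just after it. By Lemma \ref{jac}(b) the contribution of these paths is
\[
\int_0^tdt_1\int dv'\ \mathbf{E}_{S_0\setminus\{j\},v'}[H]\,\exp\left[-\int_0^{t_1}(J+r)\,ds\right].
\]
Here the path before $t_1$ is reconstructed from $v'$, and the expectation is over the path on $[t_1,t]$.

Suppose the first event is that $i$ absorbs $j$ at time $t_1$. We change variables to the state just before $t_1$ by Lemma \ref{jac}(a), and then make the volume preserving substitution $v_i'=v_i+v_j$, $y=v_j$. The case $v_i=v_j$ has measure zero, and the contribution is
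\[
\int_0^tdt_1\int_0^\infty dy\int dv'\ 1_{\{v_i'>2y\}}\,r_{ij}\,\mathbf{E}_{S_0\setminus\{j\},v'}[H]\,\exp\left[-\int_0^{t_1}(J+r)\,ds\right].
\]
In both cases we apply the induction hypothesis on $[t_1,t]$ to the integral over $v'$. The factors depending on $v'$ are included in $H$. Summing over the first event gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
By Lemma \ref{history}, a density $f_t(S,v)$ is obtained by integrating $f_0(v^\om(0))K(\om)$ over the data (i)--(iii) of the histories with final state $(S,v)$. Let $\om$ be such a history which is consistent. Let $\tilde\om$ have the same data (i)--(iii) and final volumes $v+\zeta$, where $\zeta\ge0$.

The two backward constructions involve the same sets of particles at all times, and the same volumes are inserted and subtracted. By Lemma \ref{back} it follows that $\tilde\om$ is consistent and that
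\[
v^{\tilde\om}(s)\ge v^\om(s),\qquad |v^{\tilde\om}(s)-v^\om(s)|=|\zeta|,\qquad 0\le s\le t .
\]
We compare the factors in (\ref{K}). On passing from $\om$ to $\tilde\om$ the function $J$ does not increase, by Proposition \ref{structure}(c). The rates $r_{ij}$ do not decrease, and $r$ increases by at most $M\la|\zeta|$. Together with (\ref{onesided}) this gives
\[
f_0(v^{\tilde\om}(0))K(\tilde\om)\ge e^{-(\kappa+M\la t)|\zeta|}f_0(v^\om(0))K(\om).
\]
Integration over (i)--(iii) proves the first claim. A further integration over $\zeta\in(0,\infty)^S$ proves (\ref{supbound}).
\end{proof}

\begin{rem}
For the LSW equation the density of volumes at time $t$ is $c_0(F(x,t))\,\pa F(x,t)/\pa x$, where $F(\cdot,t)$ is the backward characteristic map. Lemma \ref{back} corresponds to the inequalities $0<\pa F/\pa x<1$ of \cite{c}, and Proposition \ref{structure}(c) corresponds to the convexity of $F(\cdot,t)$.
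\end{rem}

\section{Lower Bounds on the Rate of Coarsening}

Part (a) of Theorem \ref{main} is contained in the following.

\begin{proposition}\label{lowprop}
Assume (\ref{hyp}) and $8\le m\le N$. Outside an event of probability at most $3e^{-m}$ one has $\La(0)\ge e^{-2}$, and (\ref{lower}) holds for all $t$ such that $N(t)\ge m$.
\end{proposition}

We shall show that the number of particles is halved in a time of order $\nu\log(\la\nu)$ when the mean volume is of order $\nu$. The first lemma is deterministic. It says that a path on which halving is delayed has a very small weight (\ref{K}).

\begin{lem}\label{expand}
Let $n\ge4$ and $\tau\ge\nu\ge2$. Consider the path of a consistent history on $[0,\tau]$ for which $V\le n\nu$ and $n\le N(s)\le2n$ throughout. Then
\begin{equation}\label{exp1}
\int_0^\tau(J+r)\,ds\ge\frac{n\tau}{48\nu}-n ,
\end{equation}
and the absorbed volumes satisfy
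\begin{equation}\label{exp2}
\sum\sqrt y\le6n\tau .
\end{equation}
\end{lem}

\begin{proof}
Put $\phi_i=\min\{v_i,2b_i,2\nu\}$ for survivors and $\phi_i=0$ for the other particles, and let
\[
\Phi=\sum_i\phi_i-\max_i\phi_i .
\]
Let $I$ be the set of survivors with $v_i<\min\{2b_i,2\nu\}$, and let $i_*$ be an index at which $\phi_i$ is largest. Between events $\Phi$ is Lipschitz, and at almost every time
\[
\frac{d\Phi}{ds}=\sum_{i\in I\setminus\{i_*\}}(w_i-1).
\]
For $i\in I\setminus\{i_*\}$ we have $\chi_i=1$ and $g_i^3=v_i\le\phi_{i_*}\le g_{i_*}^3$. Hence $A_{ii}\ge g_i/2$ by (\ref{signs}), and (\ref{J}) gives
\[
J\ge\frac16\sum_{i\in I\setminus\{i_*\}}\frac{w_i}{v_i}\ge\frac1{12\nu}\sum_{i\in I\setminus\{i_*\}}w_i .
\]
At most $n/2$ particles have $v_i\ge2\nu$. A particle with $2b_i\le v_i<2\nu$ has $r_i\ge1/\nu$, so there are at most $\nu r$ of these. Thus $|I|-1\ge n/4-\nu r$, and
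\begin{equation}\label{Phi}
\frac{d\Phi}{ds}\le12\nu(J+r)-\frac n4 .
\end{equation}

We now bound the upward jumps of $\Phi$, which is a non-decreasing function of each $\phi_i$ with Lipschitz constant $1$. The centers are fixed and particles are only removed, so $b_i$ is non-decreasing in time while $i$ survives. The jumps in $\min\{2b_i,2\nu\}$ therefore contribute at most $2\nu$ for each of at most $2n$ particles. There are at most $n$ absorptions, and each contributes at most a further $2\nu$. Since $\Phi(0)\le n\nu$ and $\Phi(\tau)\ge0$, integration of (\ref{Phi}) gives
\[
0\le7n\nu+12\nu\int_0^\tau(J+r)\,ds-\frac{n\tau}4,
\]
which implies (\ref{exp1}).

For (\ref{exp2}) let $\Psi=\sum\sqrt{1+v_i}$, summed over survivors. Then $\Psi(0)\le2n+n\sqrt{2\nu}\le2n\tau$, and between events $d\Psi/ds\le\frac12\sum w_i\le n$. An evaporation decreases $\Psi$. The absorption of a volume $y$ by a volume $x\ge y$ decreases it by at least
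\[
\sqrt{1+y}-\frac{y}{2\sqrt{1+x}}\ge\frac{\sqrt y}2 .
\]
Since $\Psi(\tau)\ge0$, the inequality (\ref{exp2}) follows.
\end{proof}

\begin{lem}\label{halving}
Assume (\ref{hyp}). Let $n\ge4$ be an integer, and let $t\ge0$, $\tau\ge\nu\ge2$ and $N\le n\nu$. Then
\[
P\big(V\le n\nu,\ N(t)\le2n,\ N(t+\tau)\ge n\big)\le\left[C\la^3(t+\tau)^7e^{-\tau/(48\nu)}\right]^n .
\]
\end{lem}

\begin{proof}
Fix a set $S$ with $n\le|S|\le2n$. Let $\pi(S,v)$ be the probability that the process started at $(S,v)$ has at least $n$ particles at time $\tau$. We first estimate the integral of $\pi(S,v)$ over $|v|\le n\nu$, by means of Lemma \ref{history}.

The histories which contribute have $k\le n$ events and satisfy the hypotheses of Lemma \ref{expand}. At each step there are at most $2n$ possible evaporations, and at most $4n$ absorptions with non-zero rate. Thus there are at most $(6n)^k$ lists. The times range over a set of measure $\tau^k/k!$. By (\ref{exp2}), and since $\int_0^\infty e^{-\sqrt y/\tau}dy=2\tau^2$, the absorbed volumes range over a set of measure at most $e^{6n}(2\tau^2)^k$. The final volumes have sum at most $n\nu$, so in the same way they range over a set of measure at most $e^n\nu^{2n}$. Finally (\ref{exp1}) gives $K(\om)\le(C\la)^ke^{n-n\tau/(48\nu)}$. Summing over $k\le n$ we obtain
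\begin{equation}\label{lebesgue}
\int_{|v|\le n\nu}\pi(S,v)\,dv\le\left[C\la\tau^5e^{-\tau/(48\nu)}\right]^n .
\end{equation}

The initial density need not satisfy (\ref{onesided}), so we dominate it by one which does. Let $c_i$ be the right continuous density of $v_i(0)$. Let $\gamma_i$ be the negative part of the measure $dc_i$, which has mass at most $1$, and put
\[
\tilde c_i(x)=c_i(x)+\int_{y\le x}e^{-\nu(x-y)}\gamma_i(dy).
\]
Then $\tilde c_i\ge c_i$, the function $e^{\nu x}\tilde c_i(x)$ is non-decreasing, and $\int\tilde c_i\le1+1/\nu$. Hence $f_0(v)=\prod\tilde c_i(v_i)$ dominates the initial density and satisfies (\ref{onesided}) with $\kappa=\nu$. Its total mass is at most $(1+1/\nu)^N\le e^n$.

Let $f_t$ be the corresponding densities at time $t$. By the Markov property the probability to be estimated is at most
\[
\sum_{n\le|S|\le2n}\ \int_{|v|\le n\nu}f_t(S,v)\,\pi(S,v)\,dv .
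\]
By (\ref{supbound}) the sum of $\sup f_t(S,\cdot)$ over these sets $S$ is at most $(\nu+M\la t)^{2n}e^n$. The result follows from (\ref{lebesgue}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowprop}]
Put $s_0=0$ and $s_l=C_12^l\log(2^l\la)$ for $l\ge1$, where $C_1\ge3$. Then $s_l-s_{l-1}\ge s_l/2\ge2^l$. For integers $l\ge1$ and $n\ge m/2$ with $N\le n2^l$, consider the event
\[
\mathcal B_{l,n}=\{V\le n2^l,\ N(s_{l-1})\le2n,\ N(s_l)\ge n\}.
\]
With $z=2^l\la\ge2$ we have $s_l\le C_1z^2$, so Lemma \ref{halving} gives
\[
P(\mathcal B_{l,n})\le\left[CC_1^7z^{17-C_1/96}\right]^n\le e^{-2ln},
\]
provided $C_1$ is a sufficiently large absolute constant. The union of these events has probability at most $2e^{-m}$. The densities $c_i$ are bounded by $1$, whence also
\[
P(V<e^{-2}N)\le(e^{-2}N)^N/N!\le e^{-N}\le e^{-m}.
\]
Suppose that none of these events occurs. Let $W$ be the least power of $2$ with $W\ge\max\{V,N\}$, so that $W\le2e^2V$. We claim that
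\begin{equation}\label{induct}
N(s_l)\le W/2^l\quad\text{whenever } N(s_l)\ge m .
\end{equation}
This holds for $l=0$. Suppose it holds for $l-1$, and that $N(s_l)\ge m$. With $n=W/2^l$ we then have $m\le N(s_{l-1})\le2n$. Hence $n$ is an integer with $n\ge m/2$, and $V,N\le n2^l$. Since $\mathcal B_{l,n}$ does not occur we conclude that $N(s_l)<n$, which proves (\ref{induct}).

Now let $N(t)\ge m$ and $s_l\le t<s_{l+1}$. By (\ref{induct}) we have $\La(t)\ge2^l/(2e^2)$. If $t<2$ this already gives (\ref{lower}). If $t\ge2$ then $2^{l+1}\le t$, so that $t<C_12^{l+1}\log(\la t)$, and (\ref{lower}) follows again.
\end{proof}

The logarithm in (\ref{lower}) reflects the time needed to leave the neighborhood of a stationary state.

\begin{ex}\label{example}
Let $\la=1$, let the $v_i(0)$ be uniform on $[a,a+2]$ with $a$ large, and let $h^3\ge2\cdot64^3a$. Then (\ref{hyp}) holds. As long as all volumes lie in $[a/2,2a]$ no particle is in contact. Writing $\delta=\max v_i-\min v_i$, we have from (\ref{signs}), (\ref{harnack}) that $|q_i|\le C\delta/a$ during this time, whence $\delta(t)\le2e^{Ct/a}$. The mean volume is constant, so no particle disappears before a time $t=C^{-1}a\log a$. At that time $\La(t)\le a+2\le Ct/\log t$, whatever the number and the positions of the particles.
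\end{ex}

\section{Upper Bounds on the Rate of Coarsening}

We now prove part (b) of Theorem \ref{main}. Two features of the model prevent a direct use of the arguments of \cite{ko,dp,dnp}. The energy need not decrease while radii are truncated, and coalescence moves mass in a way which the dissipation $D$ does not measure. The first two lemmas deal with the former difficulty.

\begin{lem}\label{clock}
Outside an event of probability at most $2e^{-m}$, one has $\int_t^\infty r\,ds\le4N(t)$ for all $t$ such that $N(t)\ge m$.
\end{lem}

\begin{proof}
For an integer $n\ge m$ let $\tau_n$ be the first time at which at most $n$ particles are left. On $\{\tau_n<\infty\}$ let $Z(s)\le n$ be the number of coalescences in $(\tau_n,s]$. This counting process has bounded intensity $r$, so $\exp[(1-e^{-1})\int_{\tau_n}^sr-Z(s)]$ is a martingale. Hence
\[
\mathbf{E}\left[\exp\Big(\frac12\int_{\tau_n}^\infty r\,ds\Big);\ \tau_n<\infty\right]\le e^n .
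\]
The probability that $\tau_n<\infty$ and $\int_{\tau_n}^\infty r\,ds>4n$ is therefore at most $e^{-n}$. We sum over $n\ge m$, and for given $t$ take $n=N(t)$.
\end{proof}

For the rest of the section we assume (\ref{hyp}), and work outside the exceptional events of Proposition \ref{lowprop} and Lemma \ref{clock}. We fix $t$ with $N(t)\ge m$, and put $L=\log(2+\la t)$.

\begin{lem}\label{dissint}
One has $\int_0^t\sqrt{D(s)}\,ds\le C\sqrt V\,(1+tL)^{1/3}$.
\end{lem}

\begin{proof}
The energy is continuous at an evaporation and decreases at a coalescence. Between events we have from (\ref{D}), using $q_i\ge-1$ and $0\le\mu_i-1/R_i\le\mu_i$, that
\[
\frac{3V}2\frac{dE}{ds}=\sum_i\frac{q_i}{R_i}=-D-\sum_iq_i\Big(\mu_i-\frac1{R_i}\Big)\le-D+\sum_{v_i>2b_i}\mu_i .
\]
Let $\rho>0$. A particle in the last sum has $\mu_i\le b_i^{-1/3}$ and $r_i\ge1/b_i$. If $b_i\le\rho^3$ then $\mu_i\le\rho^2r_i$, and otherwise $\mu_i\le1/\rho\le v_i/\rho^4$. So the sum is at most $\rho^2r+V/\rho^4$. Using $E\le\La^{-1/3}$ and Lemma \ref{clock}, we obtain for $0\le s\le s'\le t$,
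\begin{equation}\label{window}
\frac1V\int_s^{s'}D\le\frac{3}{2\La(s)^{1/3}}+\frac{4\rho^2}{\La(s)}+\frac{s'-s}{\rho^4}.
\end{equation}
For $s=0$, $s'\le2$ and $\rho=1$ the right hand side is bounded, since $\La(0)\ge e^{-2}$. For $2\le s\le s'\le2s$ we use (\ref{lower}) in the form $\La(s)\ge s/(CL)$, and choose $\rho=s^{1/3}L^{-1/6}$. The right hand side of (\ref{window}) is then at most $Cs^{-1/3}L^{2/3}$. By the Schwarz inequality $\int_s^{s'}\sqrt D\le C\sqrt V(sL)^{1/3}$, and the result follows on summing over dyadic intervals.
\end{proof}

\begin{proposition}\label{upprop}
There are absolute constants $\ve_0,C_2>0$ with the following property. Let $a$ be as in Theorem \ref{main}(b), and define $\ell$ by $\ell^3=C_2(a+tL)$. Then the particles with $v_i(t)\ge\ell^3$ have total volume at most $V/2$.
\end{proposition}

\begin{proof}
The hypothesis on $a$ implies $aN\ge9V/10$, so that $a\ge9/(10e^2)$. By Lemma \ref{dissint} we may therefore take $C_2$ so large that
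\begin{equation}\label{ell}
\ell^3\ge2t,\qquad \int_0^t\sqrt D\,ds\le CC_2^{-1/3}\ell\sqrt V\le\ell\sqrt V .
\end{equation}
Let $\mathcal L$ be the set of survivors with $v_k(t)\ge\ell^3$, which we may assume is not empty. We call a coalescence during $[0,t]$ {\it large} if the volume formed is at least $2\ell^3$, and {\it small} otherwise. By (\ref{rate}), when volumes $x\ge y$ coalesce their centers are at distance less than $64x^{1/3}$.

We first locate the large coalescences. Let a volume $x_0\ge2\ell^3$ be formed, and follow the resulting particle, passing to the absorbing particle whenever it is absorbed. Let $x_1,\dots,x_p$ be the volumes formed at these later absorptions. Since $q_i\ge-1$, the particle we follow loses a volume of at most $t\le\ell^3/2$. It therefore ends as some $k\in\mathcal L$, and $v_k(t)\ge x_p/2$. Since it is always the smaller partner which is absorbed, we also have
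\[
x_{j+1}\ge2(x_j-t)\ge\tfrac32x_j .
\]
Both centers involved in the original coalescence lie within distance $64\sum_jx_j^{1/3}$ of $X_k$. This is at most $C_0R_k(t)$ for an absolute constant $C_0$. Hence all centers involved in large coalescences lie in the set
\[
\Omega_0=\bigcup_{k\in\mathcal L}\{x:|x-X_k|\le C_0R_k(t)\}.
\]

For a constant $\Gamma\ge1$ to be chosen, define
\[
\eta(x)=\Big(1-\frac{{\rm dist}(x,\Omega_0)}{\Gamma\ell}\Big)_+,\qquad Y(s)=\sum_i\eta(X_i)v_i(s).
\]
The support of $\eta$ is covered by the balls with centers $X_k$ and radii $(C_0+\Gamma)R_k(t)$, $k\in\mathcal L$. Since $Y(t)\ge\sum_{k\in\mathcal L}v_k(t)$, it is enough to show that $Y(t)\le V/2$. We estimate in turn the jumps of $Y$, its derivative, and its initial value.

The function $Y$ does not jump at an evaporation or at a large coalescence. At a small coalescence of volumes $x\ge y$ it jumps by at most $64yx^{1/3}/(\Gamma\ell)$. To sum these jumps put
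\[
\theta(v)=\int_0^v\min\{z,2\ell^3\}^{1/3}dz,\qquad \Theta=\sum_i\theta(v_i).
\]
Since $\theta$ is convex and $\theta(0)=0$, no event decreases $\Theta$. A small coalescence increases it by
\[
\tfrac34\left[(x+y)^{4/3}-x^{4/3}-y^{4/3}\right]\ge yx^{1/3}-\tfrac34y^{4/3}\ge\tfrac14yx^{1/3}.
\]
Between events $d\Theta/ds\ge-2\sqrt{VD}$ by Lemma \ref{diss}, and $\Theta(t)\le2\ell V$. It follows from (\ref{ell}) that the sum of $yx^{1/3}$ over the small coalescences is at most $16\ell V$. We now fix $\Gamma=10240$. Then the jumps of $Y$ add up to at most $V/10$.

Between events $dY/ds=\sum\eta(X_i)q_i$. Let $\bar\eta_i$ be the mean of $\eta$ over the sphere $\Sigma_i$, so that $|\bar\eta_i-\eta(X_i)|\le R_i/(\Gamma\ell)$. By (\ref{newton}) and (\ref{D}),
\[
\sum_i\bar\eta_iq_i=\frac1{4\pi}\int\nabla U_q\cdot\nabla\eta\,dx\le\sqrt D\,\|\nabla\eta\|_{L^2}.
\]
The support of $\eta$ has measure at most $CV$, whence $\|\nabla\eta\|_{L^2}\le C\sqrt V/\ell$. Together with Lemma \ref{diss} this gives $dY/ds\le C\sqrt{VD}/\ell$. By (\ref{ell}) the integral of $dY/ds$ over $[0,t]$ is at most $CC_2^{-1/3}V$. This is at most $V/10$ if $C_2$ is large enough.

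Finally, a ball of radius $\rho$ contains at most $(1+2\rho/h)^3\le4+32\rho^3/h^3$ centers, and $|\mathcal L|\le V/\ell^3$. Treating separately the particles with $v_i(0)>a$, we obtain
\[
Y(0)\le\frac V{10}+aV\left[\frac4{\ell^3}+\frac{32(C_0+\Gamma)^3}{h^3}\right]\le\frac V{10}+V\left[\frac4{C_2}+32(C_0+\Gamma)^3\ve_0\right].
\]
This is at most $V/5$ for $C_2$ large and $\ve_0$ small. Adding the three estimates gives $Y(t)\le2V/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The exceptional events of Proposition \ref{lowprop} and Lemma \ref{clock} have total probability at most $5e^{-m}$. Part (a) is Proposition \ref{lowprop}. By Proposition \ref{upprop} at least half of the volume at time $t$ is in particles of radius less than $\ell$. Hence $E(t)\ge1/(2\ell)$, which is (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $a$ so that $\mathbf{E}[v_1(0);\,v_1(0)>a]\le\mathbf{E}[v_1(0)]/20$, and put $h_0=(a/\ve_0)^{1/3}$. By the law of large numbers the hypothesis of Theorem \ref{main}(b) holds with probability tending to $1$. We apply the theorem with $m=\lceil\log N\rceil$, and it remains to check that $N(t)\ge m$ in the stated range of times.

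By Lemma \ref{history} the particles almost surely disappear one at a time. Hence if $N(t)<m$, there is a time $s<t$ with $N(s)=m$. Then (\ref{upper}) and $\La(0)\ge e^{-2}$ give
\[
e^{-2}N/m\le\La(s)\le C[a+t\log(2+\la t)].
\]
For large $N$ this is impossible when $t\le N/(\log N)^3$.
\end{proof}

\begin{rem}
Until the first contact occurs, the process is the unmodified deterministic system (\ref{mono}), (\ref{cons}). Theorem \ref{main} with $\la=1$ therefore applies to that system up to the first contact, independently of any coalescence rule. If $V\le(h/64)^3$ there is never a contact. For particles of unit size on a cubic lattice this allows systems of diameter of order $h^2$, which is much larger than the screening length $h^{3/2}$ of \cite{no}.
\end{rem}

\end{document}
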